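\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of existence and uniqueness\\
for Schr\"odinger type equations with very singular potentials\\
and no prescribed boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\'iaz, G\'omez-Castro and Rakotoson proved that the equation
$-\Delta u+\vec U\cdot\nabla u+Vu=f$, with
$V\ge c\,d(\cdot,\partial\Omega)^{-2}$ and
$f\in L^1(\Omega,d(\cdot,\partial\Omega))$, has exactly one very weak solution
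although no boundary condition is imposed, and that this solution satisfies the
Dirichlet condition in a weak sense. We give a short proof of their theorem.
Existence and uniqueness both follow from one comparison lemma for the truncated
potentials $\min(V,k)$, applied to the flows $\vec U$ and $-\vec U$. Kato's
inequality is not used, and the only regularity theory needed is the classical
one for the Laplacian. The proof covers every divergence-free
$\vec U\in L^{n,1}(\Omega)^n$, with no smallness condition.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
D\'iaz, G\'omez-Castro and Rakotoson \cite{DGR} on the equation
\begin{equation}\label{eq:main}
 -\Delta u+\vec U\cdot\nabla u+Vu=f\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is bounded and smooth, the flow $\vec U$ is divergence
free and possibly unbounded, $0\le V\in L^1_{loc}(\Omega)$, and $f$ is
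integrable against the weight $\delta(x)=d(x,\partial\Omega)$. The potential is
called \emph{very singular} if
\begin{equation}\label{eq:singular}
 V\ge c\,\delta^{-r}\ \text{ near }\partial\Omega,
 \qquad\text{for some }c>0\text{ and }r\ge2 .
\end{equation}
Such potentials model the confinement of a quantum particle to $\Omega$. The
theorem says that, for them, the equation alone determines its very weak
solution, and that this solution vanishes on $\partial\Omega$ in the sense of
Brezis. The case $r>2$ had been treated by the same authors with Temam
\cite{DGRT}.

In \cite{DGR}, existence starts from a compactness theorem of \cite{DGRT}, in
which $\vec U$, $V$ and $f$ are all approximated. It continues with gradient
estimates for $L^1$ data and a Hardy inequality in Lorentz spaces, and it also
calls on uniqueness. Uniqueness rests on a local Kato inequality for operators
with an unbounded flow, on its extension up to the boundary, and on the
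regularity theory of \cite{DGRT} for the dual problem. Kato's inequality remains
the tool for uniqueness in the later work of Rakotoson \cite{R}, and in the
fractional version, without flow, of D\'iaz, G\'omez-Castro and V\'azquez
\cite{DGV}.

We replace all of this by one observation. Fix a bounded datum $g\ge0$, and let
$\phi_k$ solve the Dirichlet problem with flow $\pm\vec U$ and potential
$V_k=\min(V,k)$. By the weak maximum principle,
\[
 0\le\dots\le\phi_2\le\phi_1\le\phi_0\le C_g\,\delta ,
\]
and $\phi_0$ does not involve $V$. For the flow $\vec U$, the decreasing limit
solves \eqref{eq:main} with datum $g$. For the flow $-\vec U$, the $\phi_k$
serve as test functions, and the difference $w$ of two solutions satisfies
\[
 \Big|\int_\Omega wg\Big|=\Big|\int_\Omega (V-V_k)w\phi_k\Big|
 \le C_g\int_{\{V>k\}}V|w|\delta\longrightarrow0 .
\]

The ingredients have a history. The duality method is classical \cite{Sta}. It
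is used in \cite{DGRT} to prove uniqueness for sufficiently integrable
potentials, such as $V\in L^{n,1}(\Omega)$, and the truncated dual problems
appear there too. When $\vec U=0$, truncation of $V$ and comparison with the
problem without potential are standard; see \cite{DGV,GV}. In that case Ponce
and Wilmet \cite{PW} use truncation, together with Kato's inequality, to show
that distributional solutions with boundary data are duality solutions. The
cut-off argument of Section~\ref{sec:equiv} is that of \cite{DGR}, where the
idea is credited to Brezis; we only shorten it. Our contribution is to notice
that the displayed bound makes the rest of the machinery unnecessary, even for a
large flow of critical integrability.

Section~\ref{sec:not} fixes the notation and recalls what we need about the
Laplacian. The results are stated in Section~\ref{sec:results}. The two notions
of solution are compared in Section~\ref{sec:equiv}, existence is proved in
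Section~\ref{sec:exist}, and uniqueness in Section~\ref{sec:unique}. The further
results of \cite{DGR}, on more integrable data and on evolution problems, are
not discussed here.

\section{Notation, definitions and classical results}\label{sec:not}

Throughout, $n\ge2$, $n'=n/(n-1)$, and $\Omega\subset\R^n$ is a bounded open set
of class $C^{2,\gamma}$ for some $\gamma\in(0,1)$. This includes the smooth
domains of \cite{DGRT,DGR}. We write $v\in L^1(\Omega,\omega)$ when
$v\omega\in L^1(\Omega)$, and we set
\[
 W_2=\{\phi\in C^2(\overline\Omega):\phi=0\text{ on }\partial\Omega\}.
\]
Fix $\rho\in W_2$ with $C^{-1}\delta\le\rho\le C\delta$. A smooth truncation of
$\delta$ will do, since $\delta$ is $C^2$ near $\partial\Omega$
\cite[Lemma 14.16]{GT}. Constants denoted by $C$ depend only on $\Omega$ and
$\vec U$; any other dependence is shown by a subscript.

The Lorentz spaces $L^{n,1}$ and $L^{n',\infty}$ on $\Omega$ are the Banach
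spaces with norms
\[
 \|g\|_{n,1}=\int_0^\infty|\{|g|>t\}|^{1/n}\,dt,\qquad
 \|u\|_{n',\infty}=\sup_{E\subset\Omega,\ |E|>0}|E|^{-1/n}\int_E|u| .
\]
We have $L^q\subset L^{n,1}\subset L^n\subset L^2$ for $q>n$, the space
$C_c^\infty(\Omega)$ is dense in $L^{n,1}$, and $\|\one_E\|_{n,1}=|E|^{1/n}$.
Writing $|g|=\int_0^\infty\one_{\{|g|>t\}}\,dt$ gives H\"older's inequality
\begin{equation}\label{eq:holder}
 \int_\Omega|ug|\le\|u\|_{n',\infty}\|g\|_{n,1}.
\end{equation}

Our standing assumption is
\begin{equation}\label{H}\tag{H}
 0\le V\in L^1_{loc}(\Omega),\qquad \vec U\in L^{n,1}(\Omega)^n,\qquad
 \diver\vec U=0\ \text{ in }\mathcal D'(\Omega).
\end{equation}
It covers both cases allowed in \cite{DGR}, where the flow either belongs to
$L^{p,1}$ for some $p>n$ or has small norm in $L^{n,1}$. Since
$\vec U\in L^2(\Omega)^n$, it implies by density that
\begin{equation}\label{eq:div}
 \int_\Omega\vec U\cdot\nabla v=0\qquad\forall v\in H^1_0(\Omega).
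\end{equation}

\begin{definition}[\cite{DGR}]
Let $f\in L^1(\Omega,\delta)$, and let $u\in L^{n',\infty}$ satisfy
$Vu\in L^1(\Omega,\delta)$. Consider the identity
\begin{equation}\label{eq:vws}
 \int_\Omega u\,(-\Delta\phi-\vec U\cdot\nabla\phi+V\phi)=\int_\Omega f\phi .
\end{equation}
We call $u$ a (very weak) \emph{distributional solution} if \eqref{eq:vws} holds
for all $\phi\in C_c^2(\Omega)$, and a (very weak) \emph{solution in the sense
of Brezis} if it holds for all $\phi\in W_2$.
\end{definition}

The first notion prescribes no boundary values. The second is the very weak form
of \eqref{eq:main} with $u=0$ on $\partial\Omega$.

The following textbook facts on the Poisson equation are the only elliptic
regularity that we use.

\begin{theorem}[Classical]\label{thm:poisson}
Let $g\in L^{n,1}$, and let $\phi\in H^1_0(\Omega)$ solve $-\Delta\phi=g$. Then
\begin{equation}\label{eq:poisson}
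 \|\phi\|_{W^{2,n}}+\|\nabla\phi\|_\infty+\|\phi/\delta\|_\infty
 \le C\|g\|_{n,1}.
\end{equation}
If $g\in C_c^\infty(\Omega)$, then $\phi\in W_2$.
\end{theorem}

\begin{proof}
The last assertion is Schauder's theorem \cite[Theorem 6.14]{GT}. By density it
suffices to prove \eqref{eq:poisson} for such $g$. For $|\alpha|\le2$ the map
$g\mapsto D^\alpha\phi$ is bounded on every $L^q$, $1<q<\infty$
\cite[Theorem 9.15 and Lemma 9.17]{GT}. By Marcinkiewicz interpolation
\cite[Chapter 4, Theorem 4.13]{BS} it is bounded on $L^{n,1}$. Now apply
Sobolev's pointwise inequality \cite[Lemma 4.15]{AF},
\[
 |v(x)|\le C\int_\Omega\big(|v(y)|+|\nabla v(y)|\big)\,|x-y|^{1-n}\,dy ,
\]
to $v=\partial_i\phi$. The kernel is bounded in $L^{n',\infty}$ uniformly in
$x$, so \eqref{eq:holder} gives the bound on $\nabla\phi$. Finally,
$|\phi|\le\|\nabla\phi\|_\infty\delta$.
\end{proof}

We shall work in the space
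\[
 X=\{\phi\in H^1_0(\Omega):\Delta\phi\in L^{n,1}\},\qquad
 \|\phi\|_X=\|\Delta\phi\|_{n,1}.
\]
Thus $-\Delta:X\to L^{n,1}$ is an isometric isomorphism. By
Theorem~\ref{thm:poisson}, the elements of $X$ are Lipschitz and $W_2$ is a dense
subspace of $X$.

\section{Statement of the existence and uniqueness results}\label{sec:results}

In all four statements we assume \eqref{H} and $f\in L^1(\Omega,\delta)$. We
begin with the relation between the two notions of solution.

\begin{lemma}[Equivalence of the two formulations]\label{lem:equiv}
A function $u\in L^1(\Omega,\delta^{-1})$ is a distributional solution if and
only if it is a solution in the sense of Brezis.
\end{lemma}

The next two results hold whether or not $V$ is very singular.

\begin{theorem}[Existence]\label{thm:exist}
There is a solution $u$ in the sense of Brezis such that
\begin{equation}\label{eq:est}
 \|u\|_{n',\infty}+\int_\Omega V|u|\delta\le C\int_\Omega|f|\delta ,
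\end{equation}
with $C$ independent of $V$ and $f$. If $f\ge0$, then $u\ge0$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
There is at most one solution in the sense of Brezis.
\end{theorem}

Together they give the main theorem.

\begin{theorem}[Very singular potentials]\label{thm:main}
Assume also \eqref{eq:singular}. Then \eqref{eq:main} has exactly one
distributional solution. It belongs to
$L^{n',\infty}\cap L^1(\Omega,\delta^{-1})$, satisfies \eqref{eq:est}, and is
also the unique solution in the sense of Brezis.
\end{theorem}

\begin{remark}
These statements contain Lemma 3.1 and Theorems 3.1--3.3 of \cite{DGR} (numbered
as in the arXiv version). Two hypotheses made there have been dropped: the
smallness of $\vec U$ in $L^{n,1}$, and the condition
$u\in L^1(\Omega,\delta^{-1})$ in Theorem~\ref{thm:unique}.
\end{remark}

\section{Proof of the equivalence of the two formulations}\label{sec:equiv}

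\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
One implication is trivial. For the other, let $u$ be a distributional solution
and let $\phi\in W_2$. Fix $h\in C^\infty(\R)$ with $h=0$ on $(-\infty,1]$ and
$h=1$ on $[2,\infty)$, and put $h_\eps=h(\rho/\eps)$. The derivatives of
$h_\eps$ vanish unless $\eps\le\rho\le2\eps$, so $|\nabla h_\eps|\le C/\delta$
and $|\Delta h_\eps|\le C/\delta^2$. Since $|\phi|\le C_\phi\delta$, the
functions $h_\eps\phi\in C_c^2(\Omega)$ satisfy, uniformly in $\eps$,
\[
 |h_\eps\phi|\le C_\phi\delta,\qquad |\nabla(h_\eps\phi)|\le C_\phi,\qquad
 |\Delta(h_\eps\phi)|\le C_\phi/\delta .
\]
On any compact subset of $\Omega$ they equal $\phi$ when $\eps$ is small. Insert
them in \eqref{eq:vws} and let $\eps\to0$. Dominated convergence applies,
because $|u|/\delta$, $|u||\vec U|$, $V|u|\delta$ and $|f|\delta$ are
integrable. Hence \eqref{eq:vws} holds for $\phi$.
\end{proof}

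\section{Proof of the existence result}\label{sec:exist}

For $k=0,1,2,\dots$ set
\[
 V_k=\min(V,k),\qquad A_k^\pm=-\Delta\pm\vec U\cdot\nabla+V_k .
\]
Note that $V_0=0$. By \eqref{eq:poisson}, each $A_k^\pm$ is bounded from $X$ to
$L^{n,1}$. Integration by parts and \eqref{eq:div}, applied to $v\phi$, give
\begin{equation}\label{eq:green}
 \int_\Omega v\,A_k^-\phi=\int_\Omega\phi\,A_k^+v\qquad\forall v,\phi\in X.
\end{equation}

\begin{lemma}[Comparison]\label{lem:key}
For either sign, $A_k^\pm:X\to L^{n,1}$ is an isomorphism. If
$0\le g\in L^{n,1}$, the functions $\phi_k=(A_k^\pm)^{-1}g$ satisfy
\begin{equation}\label{eq:key}
 0\le\phi_{k+1}\le\phi_k\le C\|g\|_{n,1}\,\delta ,
\end{equation}
with $C$ independent of $k$, $V$ and $g$.
\end{lemma}

\begin{proof}
Suppose that $\phi\in X$ and $A_k^\pm\phi\le0$. Multiply by $\phi_+$ and
integrate. The flow term is $\pm\frac12\int_\Omega\vec U\cdot\nabla(\phi_+^2)$,
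which vanishes by \eqref{eq:div}. Hence $\int_\Omega|\nabla\phi_+|^2\le0$, that
is, $\phi\le0$. This maximum principle shows in particular that $A_k^\pm$ is
injective.

The map $\phi\mapsto\pm\vec U\cdot\nabla\phi+V_k\phi$ is compact from $X$ to
$L^{n,1}$. Indeed, if $\vec U$ is replaced by any bounded field $\vec B$, this
follows from \eqref{eq:poisson} and Rellich's compact embedding
$W^{2,n}\subset W^{1,2n}$. By \eqref{eq:poisson} again, the replacement changes
the map by at most $C\|\vec U-\vec B\|_{n,1}$ in operator norm, and this can be
made arbitrarily small. So $A_k^\pm$ is an injective compact perturbation of the
isomorphism $-\Delta$. By the Fredholm alternative it is an isomorphism.

The maximum principle gives $\phi_k\ge0$ for every $k$. It then gives
$\phi_{k+1}\le\phi_k$, because
\[
 A_k^\pm(\phi_{k+1}-\phi_k)=-(V_{k+1}-V_k)\phi_{k+1}\le0 .
\]
Finally, $\phi_0\le C\|\phi_0\|_X\,\delta\le C\|g\|_{n,1}\,\delta$ by
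\eqref{eq:poisson} and the boundedness of $(A_0^\pm)^{-1}$, an operator which
does not involve $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Step 1: $f$ bounded and nonnegative.} By Lemma~\ref{lem:key}, the
functions $u_k=(A_k^+)^{-1}f$ decrease to a limit $u$, and
$0\le u\le u_0\le C_f\delta$. For a measurable set $E\subset\Omega$,
\eqref{eq:green} and \eqref{eq:key} give
\[
 \int_Eu_0=\int_\Omega f\,(A_0^-)^{-1}\one_E\le C|E|^{1/n}\int_\Omega f\delta .
\]
Therefore $\|u\|_{n',\infty}\le\|u_0\|_{n',\infty}\le C\int_\Omega f\delta$.
Next, by \eqref{eq:green},
\begin{equation}\label{eq:approx}
 \int_\Omega u_k\,(A_0^-\phi+V_k\phi)=\int_\Omega f\phi
 \qquad\forall\phi\in W_2 .
\end{equation}
The choice $\phi=\rho$ yields
\[
 \int_\Omega V_ku_k\rho
 \le\int_\Omega f\rho+\|u_0\|_{n',\infty}\|A_0^-\rho\|_{n,1}
 \le C\int_\Omega f\delta ,
\]
and Fatou's lemma completes the proof of \eqref{eq:est}.

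If $\phi\in C_c^2(\Omega)$, the integrand on the left of \eqref{eq:approx} is
dominated by $\|u_0\|_\infty(|A_0^-\phi|+V|\phi|)$, which is integrable. Letting
$k\to\infty$, we see that $u$ is a distributional solution. Since $u/\delta$ is
bounded, Lemma~\ref{lem:equiv} shows that it is a solution in the sense of
Brezis.

\emph{Step 2: general $f$.} Write $f=\sum_{j\in\mathbb Z}f_j$, where
$f_j=f\one_{\{j\le f<j+1\}}$. Each $f_j$ is bounded and has one sign. Step 1,
applied to $\pm f_j$, gives a solution $v_j$ in the sense of Brezis with datum
$f_j$, which has that same sign and satisfies \eqref{eq:est} for $f_j$. Since
$\sum_j\int_\Omega|f_j|\delta=\int_\Omega|f|\delta$, the series $u=\sum_jv_j$
converges absolutely in the complete norm on the left of \eqref{eq:est}. Its sum
satisfies \eqref{eq:est}, and $u\ge0$ if $f\ge0$. For $\phi\in W_2$ we have
$A_0^-\phi\in L^{n,1}$ and $|\phi|\le C_\phi\delta$, so the identities
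\eqref{eq:vws} for the $v_j$ can be summed. This gives \eqref{eq:vws} for $u$.
\end{proof}

\section{Proof of the uniqueness results}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $w$ be the difference of two solutions in the sense of Brezis. Then
$w\in L^{n',\infty}$, $V|w|\delta\in L^1(\Omega)$, and
\begin{equation}\label{eq:hom}
 \int_\Omega w\,A_0^-\phi+\int_\Omega Vw\phi=0
\end{equation}
for all $\phi\in W_2$. By \eqref{eq:holder} and \eqref{eq:poisson}, both
integrals are continuous functionals of $\phi\in X$. As $W_2$ is dense,
\eqref{eq:hom} holds for all $\phi\in X$.

Given a measurable set $E\subset\Omega$, take
$\phi=\phi_k=(A_k^-)^{-1}\one_E$, so that $A_0^-\phi_k=\one_E-V_k\phi_k$. Then
\eqref{eq:hom} and \eqref{eq:key} give
\[
 \Big|\int_Ew\Big|=\Big|\int_\Omega(V-V_k)\,w\,\phi_k\Big|
 \le C|E|^{1/n}\int_{\{V>k\}}V|w|\delta\xrightarrow[k\to\infty]{}0 .
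\]
Since $E$ is arbitrary, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:singular} there is $\delta_0\in(0,1]$ such that $V\ge c\delta^{-2}$
on $\{\delta<\delta_0\}$. Every distributional solution $u$ therefore satisfies
\[
 \int_\Omega\frac{|u|}{\delta}
 \le\frac1c\int_\Omega V|u|\delta+\frac1{\delta_0}\int_\Omega|u|<\infty .
\]
By Lemma~\ref{lem:equiv}, the distributional solutions are exactly the solutions
in the sense of Brezis. By Theorems~\ref{thm:exist} and~\ref{thm:unique} there
is exactly one of these, and it satisfies \eqref{eq:est}.
\end{proof}

\begin{remark}
The norms $\|\phi_k\|_X$ need not stay bounded. This does no harm, because
\eqref{eq:hom} is used for each $k$ separately and only the pointwise bound
\eqref{eq:key} enters the limit. For this reason we never need information on
the gradient of a very weak solution, or on the regularity of the dual problem
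with the full potential $V$.
\end{remark}

\end{document}
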